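\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{eg}[thm]{Example}
\newtheorem*{Out}{Outline of this paper}
\newtheorem*{NoCon}{Notation and Conventions}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\NEbar}{\overline{NE}}
\newcommand{\AB}{\mathbb{A}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\RB}{\mathbb{R}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}

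\title[Small contractions via matrices of rank one]{Small contractions of successive blowups via matrices of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masamura and Yoshida obtained small contractions, together with their flips, by blowing up two smooth subvarieties one after the other.
We give a short proof of their theorem.
The contraction is itself a blowup, and its local model is the blowup of one column in the variety of matrices of rank at most one.
The relative cone of curves, which is the starting point of the earlier proofs, comes out as a corollary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The ground field is $\CB$ throughout.

\subsection{Small contractions from two successive blowups}

Kawamata \cite{Kaw} produced $K$-extremal small contractions of smooth fourfolds by blowing up a curve and then the strict transform of a surface meeting it.
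Tsukioka \cite{Tsu22,Tsu23} carried this idea into higher dimensions.
The following theorem of Masamura and Yoshida \cite[Theorem 0.1]{MY} covers centers of any codimension at least two, whose intersection need not be finite.

\begin{thm}[Theorem \ref{thm: main}]\label{intro: contraction}
Let $A''$ and $B''$ be smooth subvarieties, of codimensions $a,b\ge2$, of a smooth variety $X''$.
Suppose that
\begin{itemize}
\item $B''\nsubseteq A''$,
\item the scheme $Z''\coloneqq A''\cap B''$ is smooth and nonempty, and
\item all components of $Z''$ have codimension less than $a+b$ in $X''$.
\end{itemize}
Blow up $A''$ and then the strict transform of $B''$, and call the result $X$.
Then $X$ has a birational contraction $\psi\colon X\to X_0$ over $X''$ of relative Picard number one, and
\begin{enumerate}
\item $\psi$ is small exactly when $A''\nsubseteq B''$,
\item $\psi$ is $K_X$-extremal exactly when $a>b$.
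\end{enumerate}
\end{thm}

They also identified the target and the flip \cite[Theorem 0.2]{MY}.

\begin{thm}[Theorem \ref{thm: main} and Corollary \ref{cor: flip}]\label{intro: flip}
The contraction in Theorem \ref{intro: contraction} has the following properties.
\begin{enumerate}
\item Its target is $X_0=\Bl_{A''\cup B''}X''$.
\item When $A''\nsubseteq B''$ and $a>b$, its flip is obtained by blowing up the two centers in the opposite order.
\end{enumerate}
\end{thm}

We give a short proof of both theorems, including the finer assertions of \cite[Theorem 3.7 and Corollary 3.8]{MY} on the exceptional locus, the contracted ray and the flop.
The assumptions in \cite{MY} that $X''$ is quasi-projective and of dimension at least three are not used.
That paper also proves global nefness criteria and studies products of del Pezzo surfaces; those are separate results, which we do not discuss.

\subsection{The proof and its relation to earlier work}

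The proof in \cite{MY} begins with the fibers of $X\to X''$, which are in general reducible.
Splittings of conormal bundles and a nefness criterion give the cone $\NEbar(X/X'')$.
The normality of $X_0$ is deduced from a theorem on Rees algebras of normally torsion-free ideals, and the exceptional locus is found by locating the contracted curves in each component of each fiber.
Masamura \cite{Mas} has since recovered the construction from a theory valid for any number of centers.
That theory rests on star subdivisions, a cone theorem proved by following wall curves, and toric base-point-freeness.

We work from the target instead.
Let $I$ and $J$ be the ideal sheaves of $A''$ and $B''$.
There are two steps.
\begin{enumerate}
\item The variety $X$ is the blowup of the product $I\cdot(I\cap J)$.
Taking the factor $I\cap J$ first exhibits $\psi$ as the blowup of $I\OC_{X_0}$.
\item In suitable coordinates $I=(x,y)$ and $J=(x,v)$, where $x,y,v$ are groups of variables.
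Apart from charts over which $\psi$ is an isomorphism, $X_0$ is then the product of an affine space and the variety of matrices
\[
\begin{pmatrix} x_k & v_j\\ y_i & y_iv_j/x_k\end{pmatrix}_{i,j}
\]
of rank at most one, and $I\OC_{X_0}$ is generated by the first column.
\end{enumerate}
The first step provides a $\psi$-ample divisor, so the cone of curves is not needed.
The second gives the normality of $X_0$ and the exceptional locus together.
No conormal bundles, nefness criteria, normality criteria for Rees algebras or toric Mori theory enter.

Several ingredients come from earlier work.
The adapted coordinates and the identity \eqref{eq: ideal} appear in \cite[proof of Claim 1]{MY}, and we prove them again here.
The \'etale reduction to coordinate subspaces is used in \cite[Section 3]{Mas}.
Matrices of rank at most one are the classical model of the Atiyah flop and of standard flips \cite{Ati,Tha}.
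Chart computations are known in special cases.
Two curves meeting in a threefold form a familiar example (compare \cite[Lemma 3.6]{Sca}).
For two lines meeting in a fourfold, Laterveer, Mazzanti and Vial \cite[Lemma 3.3]{LMV} write down the charts of $X_0$ and describe $\psi$ by comparing them with those of $X$.
Our contribution is to combine the exchange of blowups in the first step with the matrix in the second, which settles the general case.

\begin{Out}
Section \ref{sec: prelim} recalls the basic properties of blowups and proves two elementary lemmas.
Section \ref{sec: construction} carries out the two steps and deduces Theorems \ref{intro: contraction} and \ref{intro: flip}.
\end{Out}

\begin{NoCon}
We follow the notation of \cite{MY} where possible.
\begin{itemize}
\item Varieties are irreducible and reduced. Subvarieties and points are closed.
\item A \emph{contraction} is a projective morphism $\psi\colon X\to Y$ with $\psi_*\OC_X=\OC_Y$. We call it \emph{$K_X$-extremal} when $-K_X$ is $\psi$-ample and $\rho(X/Y)=1$.
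\item A birational contraction is \emph{small} when its exceptional locus $\Exc(\psi)$ contains no divisor.
\item We write $D\sim_Y D'$ when $\OC_X(D-D')$ is the pullback of a line bundle on $Y$.
\item $\RB^+[\,\cdots]$ is the convex cone spanned by the listed classes.
\end{itemize}
\end{NoCon}

\section{Preliminaries}\label{sec: prelim}

\subsection{Blowups and local coordinates}

Let $\af$ and $\bfr$ be nonzero ideal sheaves on a variety $Y$.
We use the following standard facts; see \cite[Tags 0804, 0805 and 080A]{Stacks} and \cite[II.7]{Har}.
\begin{itemize}
\item[(B1)] The ideal $\af\OC_{\Bl_\af Y}$ is invertible and ample over $Y$.
If $Y=\Spec R$ and $\af=(g_0,\dots,g_m)$ with all $g_i\neq0$, then $\Bl_\af Y$ is the closure of the graph of $[g_0:\dots:g_m]$.
It is covered by the charts $\Spec R[\af/g_i]$, on which $g_i$ generates $\af$.
\item[(B2)] Blowing up commutes with flat base change.
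\item[(B3)] Blowing up $\af$ and then the inverse image of $\bfr$ gives $\Bl_{\af\bfr}Y$.
In particular the order is irrelevant, and an invertible factor of an ideal does not affect its blowup.
\end{itemize}

\begin{lem}\label{lem: coordinates}
Let $(R,\mathfrak m)$ be a regular local ring.
Let $I$, $J$ and $I+J$ be ideals with regular quotients, of heights $a$, $b$ and $a+b-c$ respectively.
Then $R$ has a regular system of parameters
\[
x_1,\dots,x_c,\quad y_1,\dots,y_{a-c},\quad v_1,\dots,v_{b-c},\quad w_1,\dots,w_r
\]
with $I=(x,y)$ and $J=(x,v)$.
\end{lem}

\begin{proof}
In a regular local ring, an ideal of height $h$ with regular quotient is minimally generated by $h$ elements.
Thus $I/(I\cap J)\cong(I+J)/J$ has $a-c$ minimal generators; lift them to $y_i\in I$.
Then $I=(y)+(I\cap J)$, and the $y_i$ are independent in the $a$-dimensional space $I/\mathfrak mI$.
By Nakayama's lemma, $I=(x,y)$ for some $x_1,\dots,x_c\in I\cap J$.
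Likewise $J=(v)+(I\cap J)$ for some $v_1,\dots,v_{b-c}$, so $I+J=(x,y,v)$.
Let $w$ lift a regular system of parameters of $R/(I+J)$.
The $\dim R$ elements $x,y,v,w$ then generate $\mathfrak m$.
Finally, $(x,v)\subseteq J$ are primes of the same height, so they are equal.
\end{proof}

\subsection{Matrices of rank at most one}

For $m\ge1$ and $n\ge0$, let $\Sigma_{m,n}$ be the variety of $(m+1)\times(n+1)$ matrices of rank at most one.
Its points are the matrices $(p_iq_j)$ with $p=(p_0,\dots,p_m)$ and $q=(q_0,\dots,q_n)$.
Put
\[
\tilde\Sigma_{m,n}\coloneqq\{(\ell,M)\in\PB^m\times\Sigma_{m,n}\mid\text{every column of $M$ lies in the line $\ell$}\}.
\]
This is the total space of $\OC_{\PB^m}(-1)^{\oplus(n+1)}$.
We write its points as $([p],(p_iq_j))$, with one $p_i$ locally normalized to $1$.

\begin{lem}\label{lem: matrices}
The variety $\Sigma_{m,n}$ is normal of dimension $m+n+1$.
The projection $\tilde\Sigma_{m,n}\to\Sigma_{m,n}$ is the blowup of the ideal generated by the entries of the first column.
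It is an isomorphism over the nonzero matrices, and its fiber over $0$ is the zero section $\{q=0\}\cong\PB^m$, of codimension $n+1$.
\end{lem}

\begin{proof}
Any nonzero column of $M$ spans $\ell$, while $M=0$ imposes no condition on $\ell$.
This proves the last assertion and the dimension formula.
Since $\tilde\Sigma_{m,n}$ is irreducible and closed in $\PB^m\times\Sigma_{m,n}$, it is the closure of the graph of the rational map given by the first column, and (B1) applies.
The coordinate ring $\CB[p_iq_j]$ of $\Sigma_{m,n}$ is the ring of invariants of $\CB[p,q]$ under $(p,q)\mapsto(\lambda p,\lambda^{-1}q)$, $\lambda\in\CB^*$.
A ring of invariants of a normal domain is normal.
\end{proof}

\section{Construction of the contraction and its flip}\label{sec: construction}

We keep the following notation for the rest of the paper.

\begin{setup}\label{setup}
Let $X''$, $A''$, $B''$ and $Z''$ be as in Theorem \ref{intro: contraction}, and let $I$ and $J$ be the ideal sheaves of $A''$ and $B''$.
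Write
\[
\pi'\colon X'=\Bl_{A''}X''\to X'',\qquad \pi\colon X=\Bl_{B'}X'\to X',
\]
where $B'$ is the strict transform of $B''$.
Since $B'\cong\Bl_{Z''}B''$ is smooth, so is $X$.
Denote the two exceptional divisors by $E'$ and $F$, and put $E\coloneqq\pi^*E'$ and $\varphi\coloneqq\pi'\circ\pi$.
Let $W$ be the strict transform of $(\pi')^{-1}(Z'')$, that is,
\[
W\coloneqq\overline{\varphi^{-1}(Z'')\setminus F}.
\]
Finally, let $X_0\coloneqq\Bl_{I\cap J}X''$ be the blowup along $A''\cup B''$.
\end{setup}

The \emph{excess} at a point $z\in Z''$ is the integer $c$ for which $Z''$ has codimension $a+b-c$ at $z$.
By hypothesis $c\ge1$.
Comparing dimensions in $Z''\subseteq B''$ and $Z''\subseteq A''$, and using $B''\nsubseteq A''$, we get
\begin{equation}\label{eq: excess}
c<a,\qquad c\le b,\qquad c=b\iff A''\subseteq B''.
\end{equation}

The parameters of Lemma \ref{lem: coordinates} define an \'etale map from a neighborhood of $z$ to an affine space, sending $z$ to the origin.
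Intersections of ideals, blowups and closures commute with \'etale base change.
Over a small neighborhood of $z$, all the objects of Setup \ref{setup} are therefore pulled back from the \emph{linear model}
\[
X''=\Spec\CB[x,y,v,w],\qquad I=(x,y),\qquad J=(x,v).
\]
In this model, a monomial lies in both $I$ and $J$ exactly when it is divisible by some $x_k$ or by some $y_iv_j$.
Hence
\begin{equation}\label{eq: generators}
I\cap J=(x_k,\ y_iv_j)_{k,i,j}.
\end{equation}

The first step produces the morphism $\psi$ in the diagram below, where each arrow is labeled by the ideal whose inverse image it blows up.
\[
\begin{tikzcd}[column sep=large,row sep=large]
X \arrow[r,"\psi","I"'] \arrow[d,"\pi"',"I\cap J"] & X_0 \arrow[d,"I\cap J"]\\
X' \arrow[r,"\pi'","I"'] & X''
\end{tikzcd}
\]

\begin{prop}\label{prop: exchange}
In Setup \ref{setup}, there is a morphism $\psi\colon X\to X_0$ over $X''$ which is the blowup of $I\OC_{X_0}$.
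Moreover,
\begin{equation}\label{eq: divisors}
I\OC_X=\OC_X(-E),\qquad (I\cap J)\OC_X=\OC_X(-E-F).
\end{equation}
In particular, $-E$ is $\psi$-ample and $E+F\sim_{X_0}0$.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{eq: ideal}
(I\cap J)\OC_{X'}=\OC_{X'}(-E')\cdot I_{B'}.
\end{equation}
Away from $Z''$ the centers are disjoint and this is clear, so we may pass to the linear model.
On a standard chart of $X'$ we have $x_k=s\xi_k$ and $y_i=s\eta_i$, where $s$ defines $E'$ and one of the $\xi_k,\eta_i$ equals $1$.
The others, together with $s,v,w$, are coordinates.
The strict transform $B'$ is the closure of $\{\xi=v=0,\ s\ne0\}$, so its ideal is $(\xi,v)$.
By \eqref{eq: generators}, the left side of \eqref{eq: ideal} is $s\cdot(\xi_k,\eta_iv_j)_{k,i,j}$.
This equals $s\cdot(\xi,v)$, because one of the $\xi_k,\eta_i$ is $1$.

The claim gives \eqref{eq: divisors}.
With (B3), it also shows that $X$ is obtained by blowing up $I$ and then $I\cap J$, hence equally by blowing up $I\cap J$ and then $I$.
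This defines $\psi$.
The last assertion follows from \eqref{eq: divisors} and (B1), as $(I\cap J)\OC_{X_0}$ is invertible.
\end{proof}

The second step describes this blowup on the charts of $X_0$.

\begin{prop}\label{prop: charts}
In Setup \ref{setup}, the variety $X_0$ is normal and $\Exc(\psi)=W$.
Over a small neighborhood of a point $z\in Z''$ of excess $c$, the locus $W$ is nonempty, smooth of codimension $b-c+1$, and a union of fibers of $\psi$ isomorphic to $\PB^{a-c}$.
\end{prop}

\begin{proof}
Wherever $I\OC_{X_0}$ is invertible, $\psi$ is an isomorphism, and so $X_0$ is smooth.
This applies over $X''\setminus Z''$, where $I$ is locally either $I\cap J$ or the unit ideal.
Near $z$ we may pass to the linear model, since normality, smoothness, codimension and fibers are preserved by \'etale base change.
By \eqref{eq: generators}, $X_0$ then has two kinds of charts.

\smallskip
\emph{The chart of $y_iv_j$.}
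Here $v_jI\OC_{X_0}\subseteq(I\cap J)\OC_{X_0}=(y_iv_j)$, so $I\OC_{X_0}=(y_i)$ and $\psi$ is an isomorphism.
By \eqref{eq: divisors}, $F$ is defined by $v_j$, which vanishes on $\varphi^{-1}(Z'')$.
Thus $W$ has no point over this chart.

\smallskip
\emph{The chart of $x_k$.}
Put $m=a-c\ge1$ and $n=b-c\ge0$.
The coordinate ring of the chart is generated by $w_1,\dots,w_r$, the ratios $x_l/x_k$ with $l\ne k$, and the entries of the matrix
\[
\begin{pmatrix}
x_k & v_1 & \cdots & v_n\\
y_1 & y_1v_1/x_k & \cdots & y_1v_n/x_k\\
\vdots & \vdots & & \vdots\\
y_m & y_mv_1/x_k & \cdots & y_mv_n/x_k
\end{pmatrix},
\]
whose $2\times2$ minors vanish.
These functions embed the chart as a closed subvariety of $\Sigma_{m,n}\times\AB^{r+c-1}$.
Both varieties have dimension $m+n+c+r$, so they are equal.
The ideal $I\OC_{X_0}=(x_k,y_1,\dots,y_m)$ is generated by the first column.
By Lemma \ref{lem: matrices}, the chart is normal, and over it $\psi$ is the projection
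\begin{equation}\label{eq: model}
\tilde\Sigma_{m,n}\times\AB^{r+c-1}\longrightarrow\Sigma_{m,n}\times\AB^{r+c-1}.
\end{equation}
Its exceptional locus $\{q=0\}=\PB^m\times\AB^{r+c-1}$ is smooth of codimension $n+1$ and is a union of fibers $\PB^m$, one of which lies over the origin of $X''$.
At least one chart of this kind occurs, since $c\ge1$.

It remains to identify $\{q=0\}$ with $W$.
On the source of \eqref{eq: model}, the first column is $q_0p$ and the corner entry $x_k$ is $p_0q_0$.
By \eqref{eq: divisors}, $E=\{q_0=0\}$ and $F=\{p_0=0\}$.
The set $\varphi^{-1}(Z'')$ is where the first column $q_0p$ and the first row $p_0q$ both vanish.
Hence $\varphi^{-1}(Z'')\setminus F=\{q=0,\ p_0\ne0\}$, whose closure is $\{q=0\}$.
\end{proof}

Theorem \ref{intro: contraction} and the first part of Theorem \ref{intro: flip} now follow.

\begin{thm}\label{thm: main}
In Setup \ref{setup}, the morphism $\psi\colon X\to X_0=\Bl_{A''\cup B''}X''$ is a birational contraction over $X''$ with $\rho(X/X_0)=1$ and $\Exc(\psi)=W$.
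Furthermore,
\begin{enumerate}
\item $\psi$ is small exactly when $A''\nsubseteq B''$,
\item $\psi$ is $K_X$-extremal exactly when $a>b$.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{prop: exchange} and \ref{prop: charts}, $\psi$ is projective and birational with normal target, so it is a contraction, and its exceptional locus is $W$.
Since $a-c\ge1$, it contracts a curve.
The codimension $b-c+1$ equals $1$ exactly when $c=b$, so (1) follows from \eqref{eq: excess}.

The group $\Pic X$ is generated by $\varphi^*\Pic X''$, $E$ and $F$, and we have $F\sim_{X_0}-E$.
Thus $E$ spans $N^1(X/X_0)$.
As $-E$ is $\psi$-ample and $\psi$ contracts a curve, $\rho(X/X_0)=1$.
Finally,
\begin{equation}\label{eq: canonical}
K_X=\varphi^*K_{X''}+(a-1)E+(b-1)F\sim_{X_0}(a-b)E,
\end{equation}
which proves (2).
\end{proof}

The target $X_0$ is symmetric in the two centers, and this gives the rest of Theorem \ref{intro: flip}.

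\begin{cor}\label{cor: flip}
In Setup \ref{setup}, suppose that $A''\nsubseteq B''$.
Let $X^+$ be obtained from $X''$ by blowing up $B''$ and then the strict transform of $A''$.
Then $X\dashrightarrow X^+$ is the flip of $\psi$ when $a>b$, and its flop when $a=b$.
\end{cor}

\begin{proof}
With the centers exchanged, Theorem \ref{thm: main} gives a second small contraction $\psi^+\colon X^+\to X_0$ of relative Picard number one.
Let $E^+$ and $F^+$ be the exceptional divisors of $X^+$ over $B''$ and $A''$ respectively.
By Proposition \ref{prop: exchange} and \eqref{eq: canonical}, the divisor $F^+\sim_{X_0}-E^+$ is $\psi^+$-ample and $K_{X^+}\sim_{X_0}(a-b)F^+$.
For $a>b$ this makes $K_{X^+}$ ample over $X_0$, as required.
For $a=b$ both canonical divisors are trivial over $X_0$, and the $\psi$-antiample divisor $E$ has the $\psi^+$-ample strict transform $F^+$.
\end{proof}

We finish by recovering the relative cones \cite[Proposition 3.6]{MY}, which were not used above.
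Let $f$ be a line in a fiber of $F\to B'$.
For $z\in Z''$, the proof of Proposition \ref{prop: exchange} shows that $B'$ cuts out on $(\pi')^{-1}(z)\cong\PB^{a-1}$ the linear subspace $\{\xi=0\}$, of codimension $c$ with $1\le c\le a-1$.
Let $e\subseteq X$ be the strict transform of a line meeting this subspace in exactly one point.

\begin{cor}\label{cor: cones}
In Setup \ref{setup}, we have
\[
\Nef(X/X'')=\RB^+[-E,-E-F],\qquad \NEbar(X/X'')=\RB^+[e,f],
\]
and $\psi$ is the contraction of the ray $\RB^+[e]$.
\end{cor}

\begin{proof}
By \eqref{eq: divisors}, $-E$ and $-E-F$ are pullbacks of divisors on $X'$ and $X_0$, respectively, that are ample over $X''$.
Hence they are nef over $X''$.
They span $N^1(X/X'')$, and since $E.e=F.f=-1$, $F.e=1$ and $E.f=0$, they form the basis dual to $e,f$.
Both equalities follow.
A curve in a fiber of $\varphi$ is contracted by $\psi$ exactly when $E+F$ has degree zero on it, that is, when its class lies in $\RB^+[e]$.
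\end{proof}

\begin{eg}
In Kawamata's construction, a curve $A''$ and a surface $B''$ in a fourfold meet in reduced points, so $(a,b,c,r)=(3,2,1,0)$.
The model \eqref{eq: model} is a resolution of the cone of $3\times2$ matrices of rank at most one.
Thus $\psi$ contracts one plane with normal bundle $\OC_{\PB^2}(-1)^{\oplus2}$ for each point of $A''\cap B''$.
\end{eg}

\end{document}
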